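# The Exact Complexity of Defeasible Inclusions in DL-lite and $\mathcal{EL}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Defeasible inclusions add inheritance with exceptions to description logics, under a semantics based on circumscription. Bonatti, Faella, and Sauro placed several fragments of circumscribed DL-lite$_R$ and $\mathcal{EL}^\bot$ at the second level of the polynomial hierarchy, under restrictions on priorities, fixed roles, and queries. We settle the complexity questions that they left open. With fixed concept names, DL-lite$_R$ and full left local $\mathcal{EL}^\bot$ obey a dichotomy. Over a hereditary class of priority orders, concept satisfiability is NExpTime-complete if the class contains arbitrarily many mutually incomparable two-element chains, and $\Sigma_2^p$-complete otherwise. Priorities given by specificity already reach NExpTime. One fixed role and one defeasible inclusion make DL-lite$_R$ undecidable. Left local subsumption with unbounded query depth is coNExpTime-complete, and almost left local knowledge bases with fixed concept names are NExpTime$^{\rm NP}$-complete.

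## 1. Introduction

Biomedical ontologies and access control policies are often written as general rules followed by exceptions. A *defeasible inclusion* $C\sqsubseteq_n D$ supports this style by stating that the instances of $C$ normally belong to $D$. Under circumscription, such inclusions are expensive in expressive description logics (Bonatti, Lutz, & Wolter, 2009). It is therefore natural to add them to the tractable logics DL-lite$_R$ and $\mathcal{EL}$.

Bonatti, Faella, and Sauro (2011), henceforth BFS, carried out this programme. They obtained $\Sigma_2^p$ and $\Pi_2^p$ upper bounds for DL-lite$_R$ and for *left local* fragments of $\mathcal{EL}^\bot$, under several side conditions. Their paper ends with five questions, which we answer as follows.

1. *Does hardness for DL-lite$_R$ need explicit priorities?* No. It holds when priorities are given by specificity (Theorem 6.2).
2. *How hard is DL-lite$_R$ with fixed concept names and no further restriction?* It is NExpTime-complete, even under specificity. A single parameter of the priority order separates the $\Sigma_2^p$ cases from the NExpTime cases (Theorem 6.4).
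3. *What happens when roles are fixed?* DL-lite$_R$ becomes undecidable, with one fixed role and one defeasible inclusion (Theorem 4.2).
4. *Is the bound on quantifier nesting in queries needed?* Yes, unless NExpTime $=\Sigma_2^p$. Without it, left local subsumption is coNExpTime-complete (Theorem 7.2).
5. *What is the exact complexity of the remaining fragments of $\mathcal{EL}^\bot$?* With fixed concept names, the full left local fragment obeys the same dichotomy as DL-lite$_R$. The fragments that BFS proved PSPACE-hard or ExpTime-hard are complete for NExpTime$^{\rm NP}$ or its complement (Theorems 7.2 and 7.4).

The NExpTime upper bound for DL-lite$_R$ and the lower bound for unrestricted $\mathcal{EL}^\bot$ are essentially contained in the work of Lutz, Manière, and Nolte (2023). Section 8 gives a detailed comparison.

Sections 2 and 3 contain definitions and auxiliary reductions. Section 4 deals with fixed roles, and Section 5 proves a small model property. Sections 6 and 7 classify DL-lite$_R$ and the $\mathcal{EL}$ family. Related work and a summary table close the paper.

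## 2. Preliminaries

We use the standard semantics of description logics, without the unique name assumption. Assertions have the form $A(a)$ or $P(a,b)$.

In DL-lite$_R$, a *role* $R$ is a role name or its inverse, and a *basic concept* is a concept name or $\exists R$. Inclusions have the form $B\sqsubseteq B'$, $B\sqsubseteq\neg B'$, or $R\sqsubseteq S$, with $B,B'$ basic. Queries use basic concepts and their negations.

The concepts of $\mathcal{EL}^\bot$ are built from concept names, $\top$ and $\bot$ by $\sqcap$ and $\exists P.C$. The logic $\mathcal{EL}$ omits $\bot$. We write $\exists P$ for $\exists P.\top$. The *depth* of a concept is its nesting depth of $\exists$. A concept is *local* if all its existential restrictions have the form $\exists P$. A knowledge base is *full left local* ($LL_f$) if all left-hand sides are local. It is *almost left local* ($aLL$) if it consists of an $LL_f$ part and an acyclic set of definitions $A\equiv C$ whose unfolding keeps that part in $LL_f$.

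A *defeasible knowledge base* (DKB) $\mathcal{KB}$ consists of a set $\mathcal K_S$ of strong (classical) axioms, a set $\mathcal K_D$ of defeasible concept inclusions (DIs), and a strict partial order $\prec$ on $\mathcal K_D$. Here $\gamma\prec\delta$ means that $\gamma$ has priority over $\delta$. Under *specificity*, $\gamma\prec\delta$ holds iff the left-hand side of $\gamma$ is strictly subsumed by that of $\delta$ with respect to $\mathcal K_S$. A *classical model* is a model of $\mathcal K_S$.

For $\delta=(C\sqsubseteq_n D)$, let $\mathsf{sat}_{\mathcal I}(\delta)=(\Delta^{\mathcal I}\setminus C^{\mathcal I})\cup D^{\mathcal I}$. The other elements *violate* $\delta$. Relative to $\mathcal I$, an interpretation $\mathcal J$ *preserves* $\delta$ if $\mathsf{sat}_{\mathcal J}(\delta)\supseteq\mathsf{sat}_{\mathcal I}(\delta)$. It *improves* $\delta$ if this inclusion is strict.

**Definition 2.1** Let $F$ be a set of *fixed* predicates; the others are *variable*. We write $\mathcal J<\mathcal I$ if:

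1. $\mathcal I$ and $\mathcal J$ agree on the domain, the individual names, and $F$;
2. $\mathcal J$ improves some DI;
3. for each DI $\delta$ that it does not preserve, $\mathcal J$ improves some $\gamma\prec\delta$.

A classical model $\mathcal I$ is *minimal* if no classical model $\mathcal J$ satisfies $\mathcal J<\mathcal I$.

Concept satisfiability, subsumption, and instance checking refer to minimal models. The framework is denoted $\mathsf{Circ}^*_F$ in general, and $\mathsf{Circ}_F$ if $F$ contains only concept names. In $\mathsf{Circ}_{\sf var}$ nothing is fixed, and in $\mathsf{Circ}_{\sf fix}$ exactly the concept names are fixed. We disregard symbols that do not occur in the input.

We say that *reasoning is $\mathcal C$-complete* if satisfiability is $\mathcal C$-complete and the other two tasks are co$\mathcal C$-complete. The same convention applies to membership and hardness.

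**Definition 2.2** The *induced matching number* $\mu(\prec)$ is the largest $k$ for which there are $\gamma_1,\dots,\gamma_k,\delta_1,\dots,\delta_k$ such that $\gamma_i\prec\delta_j$ iff $i=j$.

By transitivity, these $2k$ elements form $k$ mutually incomparable two-element chains. The empty order has $\mu=0$. Linear orders and orders given by numerical ranks have $\mu\le1$, and orders of width $w$ have $\mu\le w$.

A class of finite strict partial orders is *hereditary* if it contains a one-element order and is closed under isomorphism and induced suborders.

## 3. Complexity Preserving Reductions

The first reduction is Theorem 4.4 of BFS, with assertions treated explicitly.

**Lemma 3.1** *In DL-lite$_R$ and $LL_f$, reasoning in $\mathsf{Circ}_F$ reduces to reasoning in $\mathsf{Circ}_{\sf fix}$. The priority order and the specificity order are unchanged, and query depth grows by at most one.*

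**Proof.** Replace each variable concept name $A$ by $\exists P_A$, with $P_A$ fresh, and each assertion $A(a)$ on such a name by $P_A(a,a)$. Classical models translate in one direction by reading $A$ as $\exists P_A$, and in the other by reading $P_A$ as the identity on $A$. Both translations preserve the extensions of corresponding concepts. □

The next reduction varies Theorem 4.5 of BFS. Following de Kleer and Konolige (1989), it introduces no new priorities.

**Lemma 3.2** *In $LL_f$ and $\mathcal{EL}^\bot$, reasoning in $\mathsf{Circ}_F$ reduces to reasoning in $\mathsf{Circ}_{\sf var}$ with the same query. If the given order is empty, then the new order is empty and coincides with specificity.*

**Proof.** Replace each $\delta=(C\sqsubseteq_nD)$ by $N_\delta\sqcap C\sqsubseteq D$ and $\top\sqsubseteq_nN_\delta$, keeping the order. For each fixed $A$ add $A\sqcap\bar A\sqsubseteq\bot$ and the DIs $\top\sqsubseteq_nA$ and $\top\sqsubseteq_n\bar A$, which are incomparable with all others.

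Call a classical model *tight* if each $N_\delta$ equals $\mathsf{sat}(\delta)$ and each $\bar A$ is the complement of $A$. Tight models correspond bijectively to classical models of the given DKB. A model that is not tight becomes tight by enlarging these names, which preserves all DIs and improves one. Hence minimal models are tight, and it suffices to compare them with tight models.

In such a comparison $\top\sqsubseteq_nA$ and $\top\sqsubseteq_n\bar A$ must both be preserved, so $A$ cannot change. The two preference relations therefore coincide on tight models. For the last claim, note that all new left-hand sides are $\top$. □

An inverse role is fixed when its role name is. Following Bonatti, Faella, Lutz, Sauro, and Wolter (2015), call a DL-lite$_R$ DKB *layered* if it has no inclusion $R\sqsubseteq S$ with $R$ variable and $S$ fixed. Every DKB without fixed roles is layered.

**Lemma 3.3** *Reasoning with layered DL-lite$_R$ DKBs reduces to $\mathsf{Circ}_F(LL_f)$ with the same order. The resulting queries are concept names and their negations.*

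**Proof.** For each role $R$, replace $\exists R$ by a new concept name $E_R$, which is fixed iff $R$ is, and add $E_R\sqsubseteq\exists U.E_{R^-}$ with $U$ fresh. Then make three replacements:

- $R\sqsubseteq S$ becomes $E_R\sqsubseteq E_S$ and $E_{R^-}\sqsubseteq E_{S^-}$;
- $P(a,b)$ becomes $E_P(a)$ and $E_{P^-}(b)$;
- a strong or defeasible inclusion of $B$ in $\neg B'$ becomes one of $B\sqcap B'$ in $\bot$.

A classical model $\mathcal I$ of the given DKB yields a classical model $\mathcal I^\#$ of the new one, with $E_R=(\exists R)^{\mathcal I}$ and $U$ total. Up to $U$, every classical model of the new DKB arises in this way: put $P=E_P\times E_{P^-}$. Clearly $\mathcal J<\mathcal I$ implies $\mathcal J^\#<\mathcal I^\#$.

Conversely, let $\mathcal J'<\mathcal I^\#$ be a classical model. Define $\mathcal J$ from $\mathcal J'$ by keeping the fixed roles of $\mathcal I$ and putting $P=E_P\times E_{P^-}$ for variable $P$. Then $(\exists R)^{\mathcal J}=E_R^{\mathcal J'}$ for all $R$. Inclusions between fixed roles hold as in $\mathcal I$. Every other role inclusion has a variable right-hand side $S$, and $R^{\mathcal J}\subseteq E_R\times E_{R^-}\subseteq S^{\mathcal J}$. So $\mathcal J$ is a classical model with $\mathcal J<\mathcal I$. □

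Some lower bounds will serve both logics at once. A *simple* DKB contains only concept assertions, strong or defeasible inclusions of a concept name in a possibly negated concept name, and *demands* $A\rightsquigarrow B$. A demand says that if $A$ is nonempty, then so is $B$.

With a fresh variable role $U$, a demand is written $A\sqsubseteq\exists U$, $\exists U^-\sqsubseteq B$ in DL-lite$_R$, and $A\sqsubseteq\exists U.B$ in $LL_f$. We leave these auxiliary roles implicit. Thus simple DKBs belong to both logics and need no role inclusions.

**Remark 3.4** Let $\mathit{Goal}$ be a fresh variable concept name. Adding $\mathit{Goal}\sqsubseteq C$ and $\mathit{Goal}\sqsubseteq\neg\mathit{Bad}$ changes neither specificity nor the minimal models on the old signature. Then $\mathit{Goal}$ is satisfiable iff $C\sqsubseteq\mathit{Bad}$ is not entailed.

## 4. Undecidability of DL-lite$_R$ with a Fixed Role

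Let $\Theta$ be a finite set of tiles, with compatibility relations $\mathsf H,\mathsf V\subseteq\Theta^2$ and an initial tile $t_0$. It is undecidable whether $\mathbb N^2$ has a tiling with $t_0$ at the origin (Berger, 1966). Our reduction uses minimality to exclude defects from a grid, an idea familiar from undecidability proofs for model conservative extensions (Lutz & Wolter, 2010).

The only fixed role is $T$. We write $A\sqsubseteq\exists T.B$ for the axioms $A\sqsubseteq\exists P$, $P\sqsubseteq T$, $\exists P^-\sqsubseteq B$, where $P$ is fresh and variable. A suitable $P$ exists iff every element of $A$ has a $T$-successor in $B$.

The names $\mathit{Node}$, $\mathit{Col}_0$, $\mathit{Col}_1$, and $A_t$ for $t\in\Theta$ are fixed. The name $\mathit{Col}_p$ marks the columns of parity $p$. We declare the two $\mathit{Col}_p$ disjoint and the $A_t$ pairwise disjoint. For $q=0,1$ we add
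$$\mathit{Node}(a),\quad \mathit{Col}_0(a),\quad A_{t_0}(a),\quad \mathit{Node}\sqsubseteq\exists T.N_q,\quad N_q\sqsubseteq\mathit{Node},\quad N_q\sqsubseteq\mathit{Col}_q .$$

Defects are described by labelled trees, called *patterns*. For $t\in\Theta$ and $p\in\{0,1\}$ we take the following.

- *Horizontal.* The root is labelled $\mathit{Col}_p,A_t$. Its only child is labelled $\mathit{Col}_{1-p}$ and $\neg A_{t'}$ for all $(t,t')\in\mathsf H$.
- *Vertical.* The root is labelled $\mathit{Col}_p,A_t$. Its only child is labelled $\mathit{Col}_p$ and $\neg A_{t'}$ for all $(t,t')\in\mathsf V$.
- *Square.* The root is labelled $\mathit{Col}_p$ and has two branches of length two. One is labelled $\mathit{Col}_{1-p},\mathit{Col}_{1-p}$, and the other $\mathit{Col}_p,\mathit{Col}_{1-p}$.

A *match* at $d$ maps the root to $d$ and tree edges to $T$-edges, respecting labels. For a square, it must also map the two leaves to distinct elements. Matches depend only on fixed predicates.

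For each vertex $\nu$ of each pattern, take a variable name $W_\nu$. Add $W_\nu\sqsubseteq L$ for each label $L$ of $\nu$, and $W_\nu\sqsubseteq\exists T.W_{\nu'}$ for each child $\nu'$. Declare the names of the two leaves of a square disjoint.

Write $W_k$ for the name of the root of pattern $k$. In a classical model, pattern $k$ has a match at each element of $W_k$. Conversely, any match of $k$ satisfies the axioms of that pattern when the $W_\nu$ are interpreted as the corresponding singletons.

Finally, take fixed names $\mathit{Id}_k$ and variable names $M,G_k,\mathit{Goal}$. For all patterns $k\ne k'$ add
$$\mathit{Node}\sqsubseteq M,\qquad \mathit{Node}\rightsquigarrow W_k,\qquad W_k\sqsubseteq M,\qquad \mathit{Id}_k\sqsubseteq\neg\mathit{Node},\qquad \mathit{Id}_k\sqsubseteq\neg W_{k'},$$
$$\mathit{Goal}\rightsquigarrow G_k,\qquad G_k\sqsubseteq M,\qquad G_k\sqsubseteq\mathit{Id}_k .$$
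The only DI is $M\sqsubseteq_n\neg M$, whose effect is to minimize $M$.

**Lemma 4.1** *$\mathit{Goal}$ is satisfiable iff a tiling exists.*

**Proof.** [*if*] Let the domain of $\mathcal I$ be $\mathbb N^2$ together with a disjoint copy of each pattern $k$, whose root we call $f_k$. Put $\mathit{Node}=\mathbb N^2$ and $a=(0,0)$. On the grid, $T$ links $(i,j)$ to $(i+1,j)$ and $(i,j+1)$, the names $\mathit{Col}_p$ record the parity of $i$, and the $A_t$ record the tiling. On the copies, use the tree edges and the positive labels.

Let $W_\nu$ contain just the copy of $\nu$. Put $N_q=\mathit{Node}\cap\mathit{Col}_q$, $\mathit{Id}_k=G_k=\{f_k\}$, $\mathit{Goal}=\{a\}$, and let $M$ consist of $\mathbb N^2$ and all $f_k$. This is a classical model, and no pattern has a match at a grid point.

Suppose a classical model $\mathcal J$ satisfies $\mathcal J<\mathcal I$. Then $M^{\mathcal J}\subseteq M^{\mathcal I}$ omits some $f_k$. The set $W_k^{\mathcal J}$ is nonempty, lies in $M^{\mathcal J}$, and avoids every $f_{k'}$ with $k'\neq k$. So it contains a grid point, which is impossible.

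[*only if*] Let $\mathcal I$ be minimal with $\mathit{Goal}^{\mathcal I}\ne\emptyset$. Suppose that pattern $k$ has a match at an element of $\mathit{Node}$, and pick $g\in G_k^{\mathcal I}$. Empty $\mathit{Goal}$ and all $G_{k'}$, reinterpret the names of pattern $k$ by the match, and remove $g$ from $M$. Since $g\in\mathit{Id}_k$, it belongs neither to $\mathit{Node}$ nor to any $W_{k'}$ with $k'\ne k$. The result is therefore a smaller classical model, a contradiction. So no such match exists.

For $d\in\mathit{Node}\cap\mathit{Col}_p$, choose $T$-successors $h(d)\in\mathit{Node}\cap\mathit{Col}_{1-p}$ and $v(d)\in\mathit{Node}\cap\mathit{Col}_p$. Since no square matches, $h$ and $v$ commute. Since no other pattern matches, if $d$ carries a tile then $h(d)$ and $v(d)$ carry compatible tiles. Each element carries at most one tile. Giving $(i,j)$ the tile of $h^i(v^j(a))$ thus defines a tiling. □

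$\mathit{Goal}$ is unsatisfiable iff $\mathit{Goal}\sqsubseteq\neg\mathit{Goal}$ is entailed, and iff $\neg\mathit{Goal}(b)$ is entailed for a fresh $b$. We obtain:

**Theorem 4.2** *All three reasoning tasks are undecidable in $\mathsf{Circ}^*_F(\text{DL-lite}_R)$, even with one fixed role and the single DI $M\sqsubseteq_n\neg M$. Hence they are undecidable for ordinary circumscription of DL-lite$_R$ with one minimized concept name.*

## 5. Small Models for Left Local Knowledge Bases

Fix an $LL_f$ DKB, a set $F$ of concept names, and a query. In this section, assertions $C(a)$ may contain arbitrary concepts. Let $\mathsf{cl}$ consist of $\top$, all subconcepts of the input, and $\exists P$ for each role name $P$ of the input. Let $N$ be $|\mathsf{cl}|$ plus the number of axioms, and let $\mu=\mu(\prec)$.

A set $h\subseteq\mathsf{cl}$ *obeys* an inclusion of $C$ in $D$ if $C\in h$ implies $D\in h$. It is *closed* if:

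- it contains $\top$ and obeys all strong inclusions;
- it contains a conjunction from $\mathsf{cl}$ iff it contains both conjuncts;
- it contains $\exists P$ whenever it contains some $\exists P.E$.

A *label* is a closed set without $\bot$. In a classical model, $\mathsf{tp}_{\mathcal I}(d)=\{E\in\mathsf{cl}\mid d\in E^{\mathcal I}\}$ is a label. It obeys $\delta$ iff $d\in\mathsf{sat}_{\mathcal I}(\delta)$.

Let $\mathcal I$ be a classical model. An assignment $\lambda$ of labels to its elements is *coherent* if it meets two conditions. First, whenever $\exists P.E$ occurs in a label, $E$ occurs in some label. Second, $\lambda(a^{\mathcal I})$ contains $C$ for each assertion $C(a)$, and $\exists P$ for each assertion $P(a,b)$.

For $M\subseteq\mathcal K_D$, let $\Pi_M$ be the set of DIs that have no $\prec$-predecessor in $M$. A label is *$M$-admissible for $d$* if it contains exactly the fixed names true at $d$, and obeys each $\delta\in\Pi_M$ with $d\in\mathsf{sat}_{\mathcal I}(\delta)$.

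An *$M$-repair* of $\mathcal I$ is a coherent assignment of $M$-admissible labels such that each $\gamma\in M$ is obeyed by the label of some element violating $\gamma$ in $\mathcal I$. Let $\mathcal M$ be the set of nonempty antichains of size at most $\max(1,\mu)$.

**Lemma 5.1** *A classical model $\mathcal I$ is minimal iff it has no $M$-repair with $M\in\mathcal M$.*

**Proof.** Given an $M$-repair $\lambda$, define $\mathcal J$ by
$$A^{\mathcal J}=\{d\mid A\in\lambda(d)\},\qquad P^{\mathcal J}=\{d\mid\exists P\in\lambda(d)\}\times\Delta^{\mathcal I}.$$
By induction and coherence, $E\in\lambda(d)$ implies $d\in E^{\mathcal J}$. For local $E$ the converse holds as well. Hence $d$ satisfies in $\mathcal J$ every inclusion that $\lambda(d)$ obeys. So $\mathcal J$ is a classical model that preserves all of $\Pi_M$ and improves all of $M\subseteq\Pi_M$. Every other DI has a predecessor in $M$, so $\mathcal J<\mathcal I$.

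Conversely, let $\mathcal J<\mathcal I$ be a classical model, and let $S$ be the set of DIs that it improves. Then $\mathcal J$ preserves $\Pi_S$. Choose an inclusion-minimal nonempty $M\subseteq S$ with $\Pi_M=\Pi_S$.

If $|M|\ge2$, each $\gamma\in M$ has a successor $\delta_\gamma$ with no other predecessor in $M$. Then $M$ is an antichain and $|M|\le\mu$. So in all cases $M\in\mathcal M$, and $\mathsf{tp}_{\mathcal J}$ is an $M$-repair. □

**Lemma 5.2** *Let $\mathcal I$ be minimal, $x\in\Delta^{\mathcal I}$, and $k\ge0$. There is a minimal model $\mathcal I'$ such that:*

1. *$x\in\Delta^{\mathcal I'}\subseteq\Delta^{\mathcal I}$, and the individual names of the input keep their interpretation;*
2. *$\mathsf{tp}_{\mathcal I}(x)\subseteq\mathsf{tp}_{\mathcal I'}(x)$, and the two types agree on concepts of depth at most $k$;*
3. *$|\Delta^{\mathcal I'}|\le(N+1)^{O(\mu+k+1)}$.*

**Proof.** For $M\in\mathcal M$ and $d\in\Delta^{\mathcal I}$, let $h_M(d)$ be the least closed set that contains the fixed names true at $d$ and obeys each $\delta\in\Pi_M$ with $d\in\mathsf{sat}_{\mathcal I}(\delta)$. It exists because all these conditions are Horn implications. It is contained in every $M$-admissible label for $d$, in particular in $\mathsf{tp}_{\mathcal I}(d)$. So it is itself an $M$-admissible label.

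For each $d$, select at most $N$ edges leaving $d$: a witnessing edge for each $\exists P.E\in\mathsf{tp}_{\mathcal I}(d)$, and the edges required by role assertions. Put $X_{-1}=\emptyset$ and $X_0=\{x\}$. For $i\ge0$, obtain $X_{i+1}$ from $X_i$ by adding the targets of the selected edges leaving $X_i$. Let $\Delta'$ consist of:

- $X_k$ and the named elements;
- one element of each nonempty $E^{\mathcal I}$, for $E\in\mathsf{cl}$;
- for each $M\in\mathcal M$ and $E\in\mathsf{cl}$, one element $d_{M,E}$ with $E\in h_M(d_{M,E})$, if there is one.

Since $|\mathcal M|\le(N+1)^{\max(1,\mu)}$, item 3 holds.

Define $\mathcal I'$ on $\Delta'$ by restricting the concept names. An element of $X_{k-1}$ keeps exactly its selected edges. Any other element receives $P$-edges to all of $\Delta'$ if it belongs to $(\exists P)^{\mathcal I}$, and no $P$-edges otherwise.

By induction on concepts, $\mathsf{tp}_{\mathcal I}(d)\subseteq\mathsf{tp}_{\mathcal I'}(d)$ for all $d\in\Delta'$, and the two types agree on local concepts. Hence $\mathcal I'$ is a classical model, and
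$$\mathsf{sat}_{\mathcal I'}(\delta)\supseteq\mathsf{sat}_{\mathcal I}(\delta)\cap\Delta'\quad\text{for all }\delta\in\mathcal K_D.\tag{1}$$
By induction on $j\le k$, the types of each $d\in X_{k-j}$ agree on concepts of depth at most $j$. This gives item 2.

Suppose $\mathcal I'$ has an $M$-repair $\lambda$ with $M\in\mathcal M$. By (1), its labels are also $M$-admissible relative to $\mathcal I$, and every violation in $\mathcal I'$ is a violation in $\mathcal I$. Extend $\lambda$ by $\lambda(d)=h_M(d)$ for $d\notin\Delta'$. If $\exists P.E$ belongs to one of these new labels, then
$$\exists P.E\in h_M(d_{M,\exists P.E})\subseteq\lambda(d_{M,\exists P.E}),$$
so $E$ occurs in a label on $\Delta'$. The extension is therefore an $M$-repair of $\mathcal I$, contradicting Lemma 5.1. □

**Theorem 5.3** *Reasoning is in NExpTime for $\mathsf{Circ}_F(LL_f)$, for $\mathsf{Circ}_{\sf var}(aLL)$, and for layered DL-lite$_R$ DKBs. It is in $\Sigma_2^p$ if $\mu$ is bounded and the depth of the (unfolded) right-hand sides of subsumption queries and of instance queries is bounded.*

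**Proof.** Consider $LL_f$ first. Satisfiability, non-subsumption, and non-instance all ask for a minimal model with an element, possibly named, that belongs to certain concepts and lies outside certain others. Let $k$ bound the depth of the latter, with $k=0$ if there are none. Guess a model of the size given by Lemma 5.2, and check the strong axioms and the query.

If $\mu$ and $k$ are bounded, the model has polynomial size and minimality is in coNP. In general $\mu,k\le N$, so the model has exponential size. It remains to test for repairs in deterministic exponential time.

An $M$-repair exists iff there is a set $W$ of at most $3N$ elements, including the named ones, with an assignment of labels such that:

- the assignment satisfies the definition of an $M$-repair, restricted to $W$;
- every other element has an $M$-admissible label $h$ such that, for each $\exists P.E\in h$, some label on $W$ contains $E$.

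Indeed, given a repair, let $W$ contain the named elements, one witness for each $\gamma\in M$, and one element for each concept that occurs in a label. The converse is immediate. Exhaustive search over $M$, $W$, and labels takes time $(|\Delta|\cdot2^N)^{O(N)}$.

For $\mathsf{Circ}_{\sf var}(aLL)$, unfold the definitions in the DKB and the query. As the defined names are variable, this preserves minimal models (BFS, Propositions 7.13 and 7.14). With shared subconcepts, $N$ remains polynomial. For DL-lite$_R$, apply Lemma 3.3. □

## 6. Complexity of Circumscribed DL-lite$_R$

For a propositional variable $z$, write $z^1$ for $z$ and $z^0$ for $\neg z$. Clauses are sets of literals.

### 6.1 Hardness without Priorities

Deciding $\Phi=\exists x_1\dots x_n\forall y_1\dots y_m\,\neg\varphi$ is $\Sigma_2^p$-complete, where $\varphi=\kappa_1\wedge\dots\wedge\kappa_r$ is in CNF and no clause contains complementary literals (Stockmeyer, 1976).

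We use individuals $c$, $e_1,\dots,e_n$, and $e_\ell$ for each literal $\ell$ over the $y_j$. For each individual $e$ assert $\mathit{Id}_e(e)$, and declare these names pairwise disjoint. Write $C$ for $\mathit{Id}_c$.

Assert $\mathit{Var}_j(e_\ell)$ for both literals $\ell$ of $y_j$. Assert $\mathit{Cl}_k(e_i)$ if $x_i$ occurs in $\kappa_k$, and $\mathit{Cl}_k(e_\ell)$ if $\ell\in\kappa_k$. Add
$$B_{i,b}\sqsubseteq\mathit{Id}_{e_i},\qquad B_{i,0}\sqsubseteq\neg B_{i,1},$$
$$\mathit{Bad}\rightsquigarrow\mathit{Neg}_j,\qquad\mathit{Neg}_j\sqsubseteq\mathit{Var}_j,\qquad\mathit{Neg}_j\sqsubseteq\mathit{False},$$
$$\mathit{Bad}\rightsquigarrow\mathit{Wit}_k,\qquad\mathit{Wit}_k\sqsubseteq\mathit{Cl}_k,\qquad\mathit{Wit}_k\sqsubseteq\neg\mathit{False},\qquad\mathit{Wit}_k\sqsubseteq\neg B_{i,b}\ \ \text{if }x_i^{1-b}\in\kappa_k.$$

The simple DKB $\mathcal{KB}_1$ has the single DI $C\sqsubseteq_n\mathit{Bad}$ and fixes all names $\mathit{Id},B,\mathit{Var},\mathit{Cl}$. The simple DKB $\mathcal{KB}_2$ fixes nothing, has the empty order, and contains the additional DIs
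$$\mathit{Var}_j\sqsubseteq_n\neg\mathit{Var}_j,\qquad\mathit{Cl}_k\sqsubseteq_n\neg\mathit{Cl}_k,\qquad\mathit{Id}_{e_i}\sqsubseteq_nB_{i,b}.$$
One can add to any classical model an element that belongs to just one chosen left-hand side. So the empty order coincides with specificity.

**Lemma 6.1** *For either DKB, $\Phi$ is true iff $C\sqsubseteq\mathit{Bad}$ is not entailed, iff $\mathit{Bad}(c)$ is not entailed.*

**Proof.** Let $\sigma$ witness $\Phi$. Define $\mathcal I$ on the set of individuals by the assertions and $B_{i,\sigma(x_i)}=\{e_i\}$, leaving everything else empty. Then $c\notin\mathit{Bad}^{\mathcal I}$.

Suppose a classical model $\mathcal J$ satisfies $\mathcal J<\mathcal I$. In either DKB, $\mathit{Var}_j$ and $\mathit{Cl}_k$ keep their extensions, and $e_i$ stays in $B_{i,\sigma(x_i)}$. So the improved DI is $C\sqsubseteq_n\mathit{Bad}$, and all demands are triggered.

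For each $j$ pick $e_\ell\in\mathit{Neg}_j^{\mathcal J}$, and let $\tau$ make this literal $\ell$ false. An element of $\mathit{Wit}_k^{\mathcal J}$ is of one of two kinds. It may be some $e_\ell\notin\mathit{False}^{\mathcal J}$ with $\ell\in\kappa_k$, and then $\tau$ satisfies $\ell$. Otherwise it is some $e_i$ whose literal in $\kappa_k$ is satisfied by $\sigma$. Thus $\sigma\cup\tau$ satisfies $\varphi$, a contradiction. So $\mathcal I$ is minimal and refutes both queries.

Conversely, let $\mathcal I$ be minimal and refute one of the queries, so that $C^{\mathcal I}\not\subseteq\mathit{Bad}^{\mathcal I}$. Put $\sigma(x_i)=1$ iff $e_i\in B_{i,1}^{\mathcal I}$. Suppose $\sigma\cup\tau$ satisfies $\varphi$.

Keep the names $\mathit{Id},B,\mathit{Var},\mathit{Cl}$, and put $\mathit{Bad}=C^{\mathcal I}$. Let $\mathit{Neg}_j$ contain just the element of the false literal of $y_j$, and let $\mathit{False}$ be the union of these sets. Let $\mathit{Wit}_k$ contain just the element of one true literal of $\kappa_k$, using $e_i$ for a literal of $x_i$. The individuals are distinct, and $e_i$ belongs to no $B_{i',b}$ with $i'\ne i$. Hence this is a classical model. It improves $C\sqsubseteq_n\mathit{Bad}$ and changes no other DI, a contradiction. So $\sigma$ witnesses $\Phi$. □

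BFS (Theorem 6.2) show that reasoning in $\mathsf{Circ}_{\sf var}(\text{DL-lite}_R)$ is in $\Sigma_2^p$. With Remark 3.4 and Lemma 3.1, we obtain:

**Theorem 6.2** *Reasoning in $\mathsf{Circ}_{\sf var}(\text{DL-lite}_R)$ with specificity-based priorities is $\Sigma_2^p$-complete. Reasoning in $\mathsf{Circ}_{\sf fix}(\text{DL-lite}_R)$ and in $\mathsf{Circ}_{\sf fix}(LL_f)$ is $\Sigma_2^p$-hard with a single DI and queries of depth at most one.*

### 6.2 A Dichotomy for $\mathsf{Circ}_{\sf fix}(\text{DL-lite}_R)$

A *dependency quantified Boolean formula* has the form
$$\Psi=\forall x_1\dots x_n\ \exists y_1(H_1)\dots\exists y_m(H_m)\ \ \kappa_1\wedge\dots\wedge\kappa_r,\qquad H_j\subseteq\{1,\dots,n\}.$$
It is true if each $y_j$ can be given as a function of the $x_i$ with $i\in H_j$, so that all clauses always hold. Truth is NExpTime-complete (Peterson, Reif, & Azhar, 2001). Clausal form is obtained with auxiliary existential variables that depend on all $x_i$. We may assume that $n\ge2$, that each $H_j$ is nonempty, and that the clauses include every $\{x_i,\neg x_i\}$. Put $H_0=\{1,\dots,n\}$.

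A family of consistent sets of literals is a *certificate* if:

- **(C1)** for every $a\in\{0,1\}^n$, some member contains all $x_i^{a_i}$ and meets every clause;
- **(C2)** for no $j\geq1$ are there two members that contain $y_j^0$ and $y_j^1$, respectively, and share a literal of $x_i$ for every $i\in H_j$.

*$\Psi$ is true iff it has a certificate.* The total assignments produced by suitable functions form a certificate. Conversely, (C2) lets us read off partial functions for the $y_j$, and by (C1) any total extensions of them satisfy the clauses.

For each literal $\ell$ take a fixed name $L_\ell$, and declare the names of complementary literals disjoint. Write $X_{i,b}$ and $Y_{j,b}$ for the names of $x_i^b$ and $y_j^b$. Each domain element then represents a consistent set of literals.

The simple DKB $\mathcal{KB}_\Psi$ has three groups of axioms. Its other fixed names are $C$, $Q_0$, and the $C^j_{i,b}$ below.

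The first group enforces (C1) through a chain of $t=n+r$ steps. Let $O_s=\{x_s^0,x_s^1\}$ for $s\le n$, and $O_{n+k}=\kappa_k$. For $1\le s\le t$ and $\ell\in O_s$ add
$$Q_{s-1}\sqsubseteq T_{s,\ell},\qquad\delta_{s,\ell}:\ T_{s,\ell}\sqsubseteq_nS_{s,\ell},\qquad S_{s,\ell}\sqsubseteq L_\ell,\qquad S_{s,\ell}\sqsubseteq Q_s,\tag{2}$$
$$Q_t\rightsquigarrow Z,\qquad Z\sqsubseteq C,\qquad Z\sqsubseteq\neg\mathit{Job}_0.\tag{3}$$
For $i\le n$ and $\ell=x_i^b$, we also write $T^0_{i,b}$ and $\delta^0_{i,b}$ for $T_{i,\ell}$ and $\delta_{i,\ell}$.

The second group enforces (C2). For $1\le j\le m$, $i\in H_j$, and $b,v\in\{0,1\}$ add
$$\mathit{Job}_j\rightsquigarrow W_{j,v},\qquad W_{j,v}\sqsubseteq Y_{j,v},\qquad W_{j,v}\sqsubseteq T^j_{i,b},\qquad\delta^j_{i,b}:\ T^j_{i,b}\sqsubseteq_nX_{i,b}.\tag{4}$$

The third group lets a competing model choose values for the $x_i$, by overriding one DI of each pair $\delta^j_{i,0},\delta^j_{i,1}$. Assert $C(c)$, and for $0\le j\le m$, $i\in H_j$, and $b\in\{0,1\}$ add
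$$C\sqsubseteq C^j_{i,b},\qquad C^j_{i,b}\sqsubseteq T^j_{i,b},\qquad C^j_{i,b}\sqsubseteq\neg X_{i,b},\tag{5}$$
$$\gamma^j_{i,b}:\ C^j_{i,b}\sqsubseteq_nG^j_{i,b},\qquad G^j_{i,0}\sqsubseteq\neg G^j_{i,1},\qquad G^j_{i,b}\sqsubseteq\mathit{Job}_j,\qquad\mathit{Job}_j\sqsubseteq\mathit{Bad}.\tag{6}$$
By (2), (4), and (5):

$(*)$ In every classical model, all elements of $C^j_{i,b}$ violate $\delta^j_{i,b}$.

Priorities are given by specificity, which consists exactly of the pairs $\gamma^j_{i,b}\prec\delta^j_{i,b}$. Indeed, one can add to any classical model an element that belongs only to one $T$-name, or only to $C^j_{i,b}$ and $T^j_{i,b}$. The order is thus a disjoint union of chains with at most two elements.

**Lemma 6.3** *$\Psi$ is true iff $\mathcal{KB}_\Psi$ does not entail $C\sqsubseteq\mathit{Bad}$, iff it does not entail $\mathit{Bad}(c)$.*

**Proof.** Suppose $\Psi$ is true, and fix suitable functions. The domain of $\mathcal I$ consists of $c$ and an element $d_a$ for each $a\in\{0,1\}^n$.

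- The element $c$ belongs to $C$, $Z$, and all $C^j_{i,b}$ and $T^j_{i,b}$.
- The element $d_a$ belongs to all $Q_s$ and $T_{s,\ell}$. It belongs to $L_\ell$ and $S_{s,\ell}$ whenever $\ell$ is true in the assignment determined by $a$.

There are no other memberships. This is a classical model that refutes both queries. Suppose a classical model $\mathcal J$ satisfies $\mathcal J<\mathcal I$.

As $C^j_{i,b}=\{c\}$, the DI $\gamma^j_{i,b}$ is improved iff $c\in(G^j_{i,b})^{\mathcal J}$. By disjointness, for each $j$ and $i\in H_j$ we can choose $a^j_i$ such that $\gamma^j_{i,a^j_i}$ is not improved. Then $\delta^j_{i,a^j_i}$ is preserved. The DIs $\delta_{s,\ell}$ with $s>n$ have no predecessors, so they are preserved too.

Let $a=a^0$. At each step $s$, the element $d_a$ satisfies in $\mathcal I$ some preserved DI $\delta_{s,\ell}$. By induction, $d_a\in Q_s^{\mathcal J}$ for all $s$. By (3), $Z^{\mathcal J}=\{c\}$, and so $c\notin\mathit{Job}_0^{\mathcal J}$.

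Now let $j\ge1$ and suppose $c\in\mathit{Job}_j^{\mathcal J}$. There are $e_v\in W_{j,v}^{\mathcal J}$ for $v=0,1$. They lie in $Y_{j,v}$, so they differ from $c$ and vacuously satisfy each $\delta^j_{i,b}$ in $\mathcal I$. In $\mathcal J$ they belong to every $T^j_{i,b}$, hence to $X_{i,a^j_i}$ for all $i\in H_j$. This is impossible, because $y_j$ is a function of these variables.

So $c$ belongs to no $\mathit{Job}_j^{\mathcal J}$, no $\gamma$ is improved, and all DIs are preserved. It follows as above that every $d_a$ stays in all $Q_s$ and $T_{s,\ell}$. Hence $d_a$ still violates $\delta_{s,\ell}$ whenever $d_a\notin L_\ell$. By $(*)$, $c$ still violates each $\delta^j_{i,b}$. There are no other violations of the $\delta$'s in $\mathcal I$, so $\mathcal J$ improves nothing. Thus $\mathcal I$ is minimal.

Conversely, let $\mathcal I$ be minimal with $g\in C^{\mathcal I}\setminus\mathit{Bad}^{\mathcal I}$. Then $g$ belongs to no $G^j_{i,b}$ and violates every $\gamma^j_{i,b}$. We show that the literal sets of the elements of $\mathcal I$ form a certificate.

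*Suppose (C2) fails* for $j$, with elements $e_v\in Y_{j,v}$ that both lie in $X_{i,a_i}$ for all $i\in H_j$. Add $g$ to $\mathit{Bad}$, $\mathit{Job}_j$, and all $G^j_{i,1-a_i}$. Add $e_v$ to $W_{j,v}$ and all $T^j_{i,b}$. The result is a classical model that improves each $\gamma^j_{i,1-a_i}$ and preserves all DIs except possibly the $\delta^j_{i,1-a_i}$. This contradicts minimality.

*Suppose (C1) fails* for $a$. Call $\delta^0_{i,1-a_i}$ *released*, for each $i$. Obtain $\mathcal J$ from $\mathcal I$ by emptying $Z$ and adding $g$ to $\mathit{Bad}$, $\mathit{Job}_0$, and all $G^0_{i,1-a_i}$. Redefine the chain by induction on $s$:
$$S^{\mathcal J}_{s,\ell}=\begin{cases}\emptyset&\text{if }\delta_{s,\ell}\text{ is released,}\\ S^{\mathcal I}_{s,\ell}\cap Q^{\mathcal J}_{s-1}&\text{otherwise,}\end{cases}\qquad Q_s^{\mathcal J}=\bigcup_{\ell\in O_s}S^{\mathcal J}_{s,\ell}.$$
Let $T^{\mathcal J}_{s,\ell}$ be $Q^{\mathcal J}_{s-1}$, together with $C^0_{s,b}$ if $s\le n$ and $\ell=x_s^b$.

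We have $Q_s^{\mathcal J}\subseteq Q_s^{\mathcal I}\cap Q_{s-1}^{\mathcal J}$. An element of $Q_t^{\mathcal J}$ would therefore have all literals $x_i^{a_i}$ and meet every clause. So $Q_t^{\mathcal J}=\emptyset$, and $\mathcal J$ is a classical model.

Consider an element that violates an unreleased $\delta_{s,\ell}$ in $\mathcal J$. Either $(*)$ applies to it, or it lies in $Q_{s-1}^{\mathcal J}\setminus S^{\mathcal I}_{s,\ell}$. In both cases it violates $\delta_{s,\ell}$ in $\mathcal I$ too. Thus $\mathcal J$ preserves all unreleased DIs and improves the predecessor of each released one. So $\mathcal J<\mathcal I$, a contradiction. □

**Theorem 6.4** *Let $\mathcal P$ be a hereditary class. Reasoning in $\mathsf{Circ}_{\sf fix}(\text{DL-lite}_R)$ with priority orders from $\mathcal P$ is $\Sigma_2^p$-complete if $\mu$ is bounded on $\mathcal P$, and NExpTime-complete otherwise. The same holds for layered DKBs in $\mathsf{Circ}^*_F$. The lower bounds hold with specificity-based priorities and without role inclusions.*

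**Proof.** The upper bounds are in Theorem 5.3, and $\Sigma_2^p$-hardness is in Theorem 6.2. If $\mu$ is unbounded, then $\mathcal P$ contains every disjoint union of chains with at most two elements. Now apply Lemma 6.3, Remark 3.4, and Lemma 3.1. □

## 7. Complexity of Circumscribed $\mathcal{EL}$ and $\mathcal{EL}^\bot$

### 7.1 Left Local Knowledge Bases

The reductions of Section 6 use simple DKBs, so they apply to $LL_f$ as well. We now show that a deep query can do the work of the priorities.

Take $\Psi$ and the fixed names $L_\ell$ of Section 6.2, with their disjointness axioms. Take fixed names $\mathit{Lev}_0,\dots,\mathit{Lev}_n$, and write $C$ for $\mathit{Lev}_0$. A tree of assignments is generated by
$$C(c),\qquad\mathit{Lev}_{i-1}\sqsubseteq\exists R.(\mathit{Lev}_i\sqcap X_{i,b})\qquad(1\le i\le n,\ b\in\{0,1\}).$$

The query detects a change of value along a branch. Let $\exists R^i$ denote $i$ nested restrictions. For $p=(i,b)$ with $1\le i<n$, put
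$$E_p=\exists R^i.(X_{i,b}\sqcap\exists R^{n-i}.X_{i,1-b}),\qquad D=\exists S.\big(\textstyle\bigsqcap_p\exists R_p.E_p\big).$$

We use a standard gadget for expressing a disjunction by a conjunctive query. Assert $R(w_b,w_{b'})$ and $X_{i,b}(w_b)$ for all $i,b,b'$, so that $w_0$ satisfies every $E_p$. Assert $S(c,o_p)$, $R_p(o_p,c)$, and $R_q(o_p,w_0)$ for $q\ne p$. In every classical model, if $c$ satisfies some $E_p$, then it satisfies $D$.

There are three kinds of *defect*:

- kind $0$: $C$ has two distinct elements;
- kind $\kappa$, for a clause $\kappa$: an element of $\mathit{Lev}_n$ has no literal of $\kappa$;
- kind $j$, for $1\le j\le m$: two elements of $\mathit{Lev}_n$ violate (C2) for $j$.

Take a fixed name $\mathit{Sel}$, and pairwise disjoint fixed names $\mathit{Sel}_k$, one for each kind $k$. Assert $\mathit{Sel}(s_k)$ and $\mathit{Sel}_k(s_k)$. The remaining names below are variable. The only DI is $C\sqsubseteq_n\mathit{Job}$, and the remaining axioms are:
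$$\mathit{Job}\sqsubseteq D\sqcap\exists U.(\mathit{Sel}\sqcap W),$$
$$W\sqcap\mathit{Sel}_0\sqsubseteq\exists U.(C\sqcap W_0)\sqcap\exists U.(C\sqcap W_0'),\qquad W_0\sqcap W_0'\sqsubseteq\bot,$$
$$W\sqcap\mathit{Sel}_\kappa\sqsubseteq\exists U.(\mathit{Lev}_n\sqcap W_\kappa),\qquad W_\kappa\sqcap L_\ell\sqsubseteq\bot\quad(\ell\in\kappa),$$
$$W\sqcap\mathit{Sel}_j\sqsubseteq\exists U.(\mathit{Lev}_n\sqcap W_j\sqcap Y_{j,v})\quad(v=0,1),$$
$$W_j\sqcap X_{i,b}\sqsubseteq\exists U.(C\sqcap Z_{i,b})\quad(i\in H_j),\qquad Z_{i,0}\sqcap Z_{i,1}\sqsubseteq\bot.$$

**Lemma 7.1** *$\Psi$ is true iff this $LL_f$ DKB does not entail $C\sqsubseteq D$, iff it does not entail $D(c)$.*

**Proof.** Suppose $\Psi$ is true. Take the complete binary $R$-tree of depth $n$ with root $c$, and let $\mathit{Lev}_i$ be its $i$th level. An inner node at level $i\ge1$ carries only the literal of $x_i$ chosen by its last edge. The leaf with address $a$ carries the total assignment determined by $a$. Add distinct new elements for the other individuals, with only their asserted facts. Leave all variable concept names empty.

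This is a classical model in which $c$ satisfies no $E_p$. The $S$-successors of $c$ are the $o_p$, and the only $R_p$-successor of $o_p$ is $c$. So $c$ does not satisfy $D$.

A smaller classical model would put $c$ in $\mathit{Job}$, and hence some $s_k$ in $W$. For $k=0$ or $k=\kappa$, this would require a defect, and there is none. For $k=j$, the name $W_j$ would contain two leaves with opposite values of $y_j$. They differ on some $x_i$ with $i\in H_j$. As $C=\{c\}$, this forces $c$ into both $Z_{i,0}$ and $Z_{i,1}$. So the model is minimal.

Conversely, let $\mathcal I$ be minimal with $g\in C^{\mathcal I}\setminus D^{\mathcal I}$. Then $g\notin\mathit{Job}^{\mathcal I}$. Suppose there is a defect of kind $k$. Make all roles total, and put $\mathit{Job}=C^{\mathcal I}$ and $W=\{s_k\}$. Interpret $W_k$ (and $W'_0$, if $k=0$) by the elements of the defect. If $k=j$, put $Z_{i,b}=\{c\}$ for the shared literals $x_i^b$ with $i\in H_j$. Empty all other variable concept names. This is a classical model in which nothing violates the DI, a contradiction.

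So there are no defects. In particular $g=c^{\mathcal I}$, and therefore $c$ satisfies no $E_p$. Given $a\in\{0,1\}^n$, follow an $R$-path $c,d_1,\dots,d_n$ with $d_i\in\mathit{Lev}_i\cap X_{i,a_i}$. The element $d_n$ meets every clause, including $\{x_i,\neg x_i\}$. For $i<n$ it is not in $X_{i,1-a_i}$, since $c$ does not satisfy $E_{(i,a_i)}$. Hence it has all literals $x_i^{a_i}$. The literal sets of the elements of $\mathit{Lev}_n$ thus form a certificate. □

**Theorem 7.2** *Let $\mathcal P$ be a hereditary class, and consider $\mathsf{Circ}_{\sf fix}(LL_f)$ with priority orders from $\mathcal P$.*

1. *If $\mu$ is unbounded on $\mathcal P$, reasoning is NExpTime-complete, even with specificity-based priorities and queries of depth one.*
2. *If $\mu$ is bounded on $\mathcal P$, satisfiability is $\Sigma_2^p$-complete. Subsumption and instance checking are $\Pi_2^p$-complete under any positive constant bound on query depth, and coNExpTime-complete without such a bound.*

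*In $\mathsf{Circ}_{\sf var}(LL_f)$ and $\mathsf{Circ}_{\sf var}(aLL)$, reasoning with arbitrary priorities is NExpTime-complete. With specificity-based priorities and unbounded query depth, subsumption and instance checking are coNExpTime-complete.*

**Proof.** The upper bounds are in Theorem 5.3. The lower bounds follow from Lemmas 6.1, 6.3, and 7.1 and Remark 3.4. Use Lemma 3.1 for $\mathsf{Circ}_{\sf fix}$ and Lemma 3.2 for $\mathsf{Circ}_{\sf var}$. □

### 7.2 Almost Left Local Knowledge Bases and $\mathsf{Circ}_{\sf fix}$

We use two results of Bonatti et al. (2009) on circumscription in which only concept names are minimized or fixed. Concept satisfiability in $\mathcal{ALCIO}$ is in NExpTime$^{\rm NP}$, for arbitrary partial priority orders. It is NExpTime$^{\rm NP}$-hard in $\mathcal{ALC}$, even with an empty ABox, no fixed predicates, and no priorities.

Take an instance of the latter problem, with TBox $\mathcal T$, set of minimized names $\mathsf M$, and concept $C_0$, written using $\neg$, $\sqcap$, and $\exists$. Let $\Gamma$ contain $\mathsf M$ and all subconcepts of $\mathcal T$ and $C_0$.

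All concept names below are fixed. For $E\in\Gamma$ and $b\in\{0,1\}$, let $E^b$ abbreviate $\exists P_E.V_b$, read as "$E$ has truth value $b$". Each existential restriction $G\in\Gamma$ also receives a role $Q_G$.

The *forbidden* concepts are $V_0\sqcap V_1$, $V_0\sqcap\exists U$, $V_1\sqcap\exists U$, and the conjunctions of $\mathit{Dom}$ with each of the following, where all superscripted concepts range over $\Gamma$:

- $E^0\sqcap E^1$, and $(\neg E)^b\sqcap E^b$;
- $G^1\sqcap E^0$, $G^1\sqcap(E')^0$, and $G^0\sqcap E^1\sqcap(E')^1$, for $G=E\sqcap E'$;
- $G^1\sqcap\exists Q_G.E^0$, for $G=\exists R.E$;
- $G^1\sqcap(G')^0\sqcap\exists Q_G.(E')^1$, for $G=\exists R.E$ and $G'=\exists R.E'$;
- $E^1\sqcap(E')^0$, for $E\sqsubseteq E'$ in $\mathcal T$.

The DKB contains a definition $A_K\equiv K$ for each forbidden $K$, together with
$$\mathit{Dom}(c),\quad\mathit{Val}(v_b),\quad V_b(v_b),\quad\mathit{Dom}\sqsubseteq\exists P_E.\mathit{Val},\quad\mathit{Dom}\sqsubseteq\exists Q_G.\mathit{Dom},\quad V_0\sqsubseteq\exists Z,$$
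$$\mathit{Dom}\sqsubseteq_nB^0\quad(B\in\mathsf M),\tag{7}$$
$$\mathit{Val}\sqsubseteq_n\exists Z.A_K,\qquad\mathit{Val}\sqsubseteq_n\exists Z.(\mathit{Val}\sqcap\exists U).\tag{8}$$
Detecting errors by DIs such as (8) is a technique of BFS (Theorems 7.5 and 7.22).

This DKB is in $aLL$ and does not use $\bot$. Its order is empty. This agrees with specificity, since $\mathit{Dom}$ and $\mathit{Val}$ are disjoint and nonempty in a two-element classical model with total roles. Let $D=\exists P_{C_0}.\exists Z$.

**Lemma 7.3** *$C_0$ is satisfied in a minimal model of $\mathcal T$ iff the DKB does not entail $\mathit{Dom}\sqsubseteq D$, iff it does not entail $D(c)$.*

**Proof.** Call a classical model *clean* if all $A_K$ are empty and $\mathit{Val}\subseteq V_0\cup V_1$. This property depends only on fixed names. In a clean model, the DIs (8) are violated by exactly the elements of $\mathit{Val}$. Moreover, each element of $\mathit{Dom}$ belongs to exactly one of $E^0$ and $E^1$.

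*Decoding.* A clean $\mathcal I$ determines an interpretation $\mathcal I^\circ$ with domain $\mathit{Dom}$. A concept name $A$ is interpreted by $\mathit{Dom}\cap A^1$. A role $R$ contains $(d,e)$ if $d\in G^1$ and $(d,e)\in Q_G$ for some $G=\exists R.E$ in $\Gamma$. Since all forbidden concepts are empty, induction on $E\in\Gamma$ gives $E^{\mathcal I^\circ}=\mathit{Dom}\cap E^1$. In particular $\mathcal I^\circ\models\mathcal T$.

*Encoding.* Let $\mathcal J^*$ be any model of $\mathcal T$ with domain $\mathit{Dom}$. Let $P_E$ link each $d\in\mathit{Dom}$ just to $v_1$ if $d\in E^{\mathcal J^*}$, and just to $v_0$ otherwise. For $G=\exists R.E$, let $Q_G$ link $d$ to one $R$-successor in $E^{\mathcal J^*}$ if there is one, and to $d$ itself otherwise. Replacing these roles in a clean model keeps all forbidden concepts empty. It yields a clean model whose decoding agrees with $\mathcal J^*$ on $\Gamma$.

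In a clean $\mathcal I$, the violators of (7) are exactly the elements of $B^{\mathcal I^\circ}$. Decoding and encoding thus show that a clean $\mathcal I$ is minimal iff $\mathcal I^\circ$ is minimal with respect to $\mathsf M$.

Suppose $\mathcal J^*$ is a minimal model of $\mathcal T$ with an element $c\in C_0^{\mathcal J^*}$. Let $\mathit{Dom}$ be its domain, and add two new elements forming $\mathit{Val}=\{v_0,v_1\}$, with $V_b=\{v_b\}$. Put $Z=\{(v_0,v_0)\}$, leave $U$ and the $A_K$ empty, and encode $\mathcal J^*$. This model is clean and minimal, and $c$ does not satisfy $D$.

Conversely, let $\mathcal I$ be minimal with $g\in\mathit{Dom}\setminus D$. Then $g$ has a $P_{C_0}$-successor $y\in\mathit{Val}\setminus\exists Z$. If some $A_K$ has an element $e$, add $(y,e)$ to $Z$. If instead some $e\in\mathit{Val}$ lies outside $V_0\cup V_1$, add $(y,e)$ to $Z$ and $(e,e)$ to $U$. Neither change affects a forbidden concept or a left-hand side. Each preserves all DIs and improves one in (8), contradicting minimality.

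Hence $\mathcal I$ is clean. Since $V_0\sqsubseteq\exists Z$, we have $y\in V_1$. So $g$ satisfies $C_0$ in the minimal model $\mathcal I^\circ$. □

**Theorem 7.4** *Reasoning is NExpTime$^{\rm NP}$-complete in $\mathsf{Circ}_{\sf fix}(aLL)$, $\mathsf{Circ}_{\sf fix}(\mathcal{EL}^\bot)$, and $\mathsf{Circ}_{\sf var}(\mathcal{EL}^\bot)$. Subsumption and instance checking are coNExpTime$^{\rm NP}$-complete in $\mathsf{Circ}_{\sf fix}(\mathcal{EL})$. The lower bounds hold with an empty priority order that coincides with specificity.*

**Proof.** For the upper bounds, replace each DI $C\sqsubseteq_nD$ by a minimized name defined as $C\sqcap\neg D$, keep the order, and apply the result for $\mathcal{ALCIO}$.

Lemma 7.3 gives the lower bounds for subsumption and instance checking in $\mathsf{Circ}_{\sf fix}$. For satisfiability, add $\exists O\sqcap\exists Z\sqsubseteq\bot$ with $O$ fresh, which does not change the minimal models on the old signature. Then ask for $\mathit{Dom}\sqcap\exists P_{C_0}.(\mathit{Val}\sqcap\exists O)$. This concept is satisfiable iff, in some minimal model, an element of $\mathit{Dom}$ has a $P_{C_0}$-successor in $\mathit{Val}\setminus\exists Z$. The proof of Lemma 7.3 shows that this is equivalent to the satisfiability of $C_0$. Lemma 3.2 transfers the bounds to $\mathsf{Circ}_{\sf var}$. □

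## 8. Related Work

The framework, the left local fragments, and the method of extracting a small minimal submodel are due to BFS. Lemma 5.2 extends their method from the empty order to all orders, with an exponent governed by $\mu$. BFS also prove a $\Sigma_2^p$ bound for DL-lite$_R$ when the left-hand sides of all DIs are fixed. This explains why Lemma 6.3 uses variable left-hand sides.

The closest later work is by Lutz et al. (2023), who study circumscription with minimized concept names. For atomic queries, they obtain coNExpTime-completeness for Boolean DL-Lite and $\Pi_2^p$-completeness for Horn DL-Lite. Since DIs can be expressed in the Boolean dialect, their upper bound essentially covers the NExpTime case of Theorem 6.4 without fixed roles. Their lower bound uses Boolean inclusions, whereas ours needs only simple DKBs with specificity.

The same authors prove coNExpTime$^{\rm NP}$-hardness for $\mathcal{EL}$ with minimized concept names. As $A\sqsubseteq_n\bot$ minimizes $A$, this anticipates Theorem 7.4 for unrestricted $\mathcal{EL}^\bot$. The new cases of that theorem are $aLL$ and $\mathcal{EL}$ without $\bot$.

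Fixed roles cause undecidability in $\mathcal{ALC}$ (Bonatti et al., 2009). They also do so in $\mathcal{EL}$, by an argument of Wolter presented by BFS. Bonatti et al. (2015) prove decidability with fixed roles for DL-Lite$_{\mathcal F}$ and for a fragment of DL-lite$_R$. Further dialects are investigated by Bonatti, Di Stefano, Ortiz, and Šimkus (2023). We know of no earlier undecidability result for DL-lite$_R$ itself.

Di Stefano, Manière, Ortiz, and Šimkus (2025) study the different setting in which all predicates are minimized. There $\mathcal{EL}$ is undecidable and Horn DL-Lite is ExpSpace-hard.

## 9. Discussion and Future Work

Table 1 collects the results.

| Framework | Priorities | Satisfiability | Subsumption, instance checking |
|---|---|---|---|
| DL-lite$_R$, var | specificity or arbitrary | $\Sigma_2^p$ | $\Pi_2^p$ |
| DL-lite$_R$, fix or layered | $\mu$ bounded | $\Sigma_2^p$ | $\Pi_2^p$ |
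| DL-lite$_R$, fix or layered | specificity or arbitrary | NExpTime | coNExpTime |
| DL-lite$_R$, fixed roles | any | undecidable | undecidable |
| $LL_f$, fix | $\mu$ bounded | $\Sigma_2^p$ | $\Pi_2^p$ / coNExpTime |
| $LL_f$, fix | specificity or arbitrary | NExpTime | coNExpTime |
| $LL_f$ or $aLL$, var | specificity | $\Sigma_2^p$ † | $\Pi_2^p$ † / coNExpTime |
| $LL_f$ or $aLL$, var | arbitrary | NExpTime | coNExpTime |
| $aLL$, fix; $\mathcal{EL}^\bot$, var or fix | empty, specificity, or arbitrary | NExpTime$^{\rm NP}$ | coNExpTime$^{\rm NP}$ |
| $\mathcal{EL}$, fix | empty, specificity, or arbitrary | trivial † | coNExpTime$^{\rm NP}$ |

Table 1: All complexity classes are completeness results. Where two classes appear, the first refers to bounded query depth and the second to unbounded depth. Entries marked † are due to BFS, as is the upper bound in the first row.

In the left local setting, two features each suffice for exponential hardness: many independent pairs of overriding inclusions, and deeply nested queries. Lemma 5.2 shows that when both are bounded, minimal countermodels of polynomial size exist. In particular, numerical ranks keep DL-lite$_R$ at the second level of the polynomial hierarchy, while specificity with fixed concept names does not, unless NExpTime $=\Sigma_2^p$.

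All our bounds concern combined complexity. We have not treated data complexity, defeasible role inclusions, or deep queries over the smaller fragments $LL$ and $LL_2$ of BFS.
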